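# Diagonal coinvariants and $(n,n+1)$ torus knots: a proof by parity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorsky and Mellit proved that the cobordism from $T(n,n)$ to $T(n,n+1)$ is surjective on HOMFLY-PT homology and identifies the reduced homology of the knot with the hook part of the diagonal coinvariants. We give a simpler proof. Three exact sequences determine the kernel and image of the map that adds one crossing, provided four neighbouring braids have homology only in even degrees. The isomorphism follows without tautological classes, hard Lefschetz, Rasmussen differentials, Haiman's operator theorem or a dimension count. The same proof treats $T(n,kn+1)$ for every $k\ge1$.

## 1. Introduction

Fix $n\ge2$. Put
$$P=\mathbb C[x_1,\dots,x_n,y_1,\dots,y_n],\qquad \mathfrak m=(\mathbf x,\mathbf y)\subset P,\qquad \Lambda=\Lambda[\theta_1,\dots,\theta_n],\qquad \omega=\theta_1+\dots+\theta_n .$$
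The variables $x_i,y_i,\theta_i$ have degrees $q,t,a$, and $S_n$ permutes all three sets simultaneously. Let $A=(P\otimes\Lambda)^{\rm sgn}$, and let $\mathcal J\subset P\otimes\Lambda$ be the ideal generated by $A$. The diagonal coinvariants and their hook part are
$$\mathrm{DR}_n=P/\mathfrak m^{S_n}P,\qquad \mathrm{DR}_n^{\rm hook}=\big(\mathrm{DR}_n\otimes\Lambda/(\omega)\big)^{\rm sgn}.$$
The part of $\mathrm{DR}_n^{\rm hook}$ in $a$-degree zero is $\mathrm{DR}_n^{\rm sgn}$. For a module $M$ we abbreviate $M/(\mathbf x)M$ to $M/(\mathbf x)$, and similarly for other ideals.

Write $\mathrm{HHH}$, $\overline{\mathrm{HHH}}$ and $\mathrm{HY}$ for unreduced, reduced and $y$-ified HOMFLY-PT homology. Adding $n-1$ positive crossings gives the Elias–Krasner cobordism map [EK]
$$\pi:\mathrm{HHH}(T(n,kn))\longrightarrow \mathrm{HHH}(T(n,kn+1)).$$

### Previous results

Hogancamp [Ho], using the recursive method of Elias and Hogancamp [EH], showed that $\overline{\mathrm{HHH}}(T(n,n+1))$ and $\mathrm{DR}_n^{\rm hook}$ have the same graded dimension. This proved a conjecture of Gorsky [G]. He also computed the graded dimension for $T(n,kn+1)$. Hogancamp and Mellit [HM] extended the recursion to a larger family of links. Gorsky and Hogancamp [GH] proved that $\mathrm{HY}(T(n,kn))\cong\mathcal J^k$.

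For $k=1$, Gorsky and Mellit [GM] proved that $\pi$ is surjective and induces an isomorphism $\mathrm{DR}_n^{\rm hook}\cong\overline{\mathrm{HHH}}(T(n,n+1))$. Theirs is the only proof I know of. Starting from [GH], they lift $\pi$ to $y$-ified homology. They show that the lift commutes with the tautological classes of [GHM], with the hard Lefschetz duals of these classes, and with Rasmussen's differentials. Injectivity then comes from Haiman's operator theorem [Ha], extended to hooks by Solomon's theorem. Surjectivity comes from the equality of dimensions.

### Results

We compute the kernel and image of $\pi$ directly, in ordinary homology.

**Theorem 1.** *For every $k\ge1$, the map $\pi$ is surjective, and*
$$\ker\pi=\sum_{i=1}^{n-1}(x_i-x_{i+1})\,\mathrm{HHH}(T(n,kn)).$$

Substituting the known description of the source gives the next theorem. Its case $k=1$ is the main theorem of [GM] together with its $y$-ified form (Theorems 1.1 and 1.2 there).

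**Theorem 2.**

*(a) There are graded isomorphisms*
$$\mathrm{HHH}(T(n,n))/(\mathbf x)\;\cong\;\mathrm{HY}(T(n,n))/(\mathbf x,\mathbf y)\;\cong\;\mathrm{DR}_n^{\rm hook}\otimes\Lambda[\omega].$$
*In $a$-degree zero these spaces are $\mathrm{DR}_n^{\rm sgn}$.*

*(b) For every $k\ge1$, the map $\pi$ and its $y$-ification $\pi_y$ are surjective. They induce the same graded isomorphism*
$$\pi':\ \mathcal J^k/(\mathbf x,\mathbf y,\omega)\;\cong\;\mathrm{HHH}(T(n,kn))/(\mathbf x,\omega)\;\xrightarrow{\ \sim\ }\;\overline{\mathrm{HHH}}(T(n,kn+1)).$$
*For $k=1$ its source is $\mathrm{DR}_n^{\rm hook}$. In particular, $\pi'$ restricts to $\mathrm{DR}_n^{\rm sgn}\cong\overline{\mathrm{HHH}}{}^0(T(n,n+1))$.*

The introduction of [GM] suppresses the unknot factor $\Lambda[\omega]$. It is divided out in their §3.3, as it is here.

The operators play no part in the proof of Theorems 1 and 2, and their action can be read off afterwards. For $k=1$ the following is [GM, Theorem 1.3 and §3.3].

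**Theorem 3.** *Under $\pi'$, the tautological operators $\mathcal F_r,\mathcal E_r$ and the differentials $d_N$, for $r,N\ge1$, correspond to*
$$F_r=\sum_j x_j^r\partial_{y_j},\qquad E_r=\sum_j y_j^r\partial_{x_j},\qquad D_N=\sum_j x_j^N\partial_{\theta_j}.$$
*For $k=1$, the operators $\mathcal F_r$ and $\mathcal E_r$ are nonzero exactly when $r\le n-1$.*

### What is new

The new step is Lemma 4, a criterion for adding a crossing to be the quotient by $x_i-x_{i+1}$. It replaces both the injectivity argument and the dimension count of [GM]. Lemma 5 verifies its hypotheses by braid moves. To my knowledge, the theorems are also new for $k\ge2$.

Apart from standard facts, Theorem 1 uses one quoted result: the Poincaré series in [HM] involve only even homological degrees. This takes the place of [Ho], and is proved by the same recursive method. It says nothing about maps, module structures or coinvariants. The use of parity to split exact sequences in link homology is familiar from [EH].

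Theorem 2 also uses [GH], exactly as [GM] does, to describe the source of $\pi$. Haiman's work enters only through that citation. The equality of dimensions, an input in [GM], is here a consequence.

## 2. Conventions and quoted results

Let $R=\mathbb C[\mathbf x]$ and $B_i=R\otimes_{R^{s_i}}R$. On a bimodule, $x_j$ denotes the left action and $x_j'$ the right action. Let $b:B_i\to R$ be multiplication, and define $b^*:R\to B_i$ by $b^*(1)=x_i\otimes1-1\otimes x_{i+1}$. Then
$$bb^*=x_i-x_{i+1}.$$
The Rouquier complex $T_\beta$ of a braid $\beta$ is the tensor product of the complexes of its letters $\sigma_i^{\pm1}$:
$$T_i=\big[B_i\xrightarrow{\,b\,}\underline R\,\big],\qquad T_i^{-1}=\big[\,\underline R\xrightarrow{\,b^*}B_i\big].$$
The underlined term is unshifted and lies in homological degree $0$. We suppress the internal grading shifts of the other terms.

For a complex $X$ of Soergel bimodules, $\mathrm{HHH}(X)$ is the homology of the complex $\mathrm{HH}(X)$ obtained by applying Hochschild cohomology termwise. It is a module over $\mathrm{HH}(R)=R\otimes\Lambda$. Chain maps induce module maps, and mapping cones give long exact sequences. We write $\mathrm{HHH}(\beta)=\mathrm{HHH}(T_\beta)$ and call $\beta$ **even** if this vanishes in odd homological degrees.

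The inclusion $R\to T_i$ induces the cobordism map
$$\pi_i:\mathrm{HHH}(\beta)\to\mathrm{HHH}(\beta\sigma_i).$$
Put $c=\sigma_1\cdots\sigma_{n-1}$. Then $T(n,m)$ is the closure of $c^m$, the full twist $c^n$ is central, and $\pi=\pi_{n-1}\circ\dots\circ\pi_1$.

The map $\pi$ preserves all three gradings. This remains true after normalization. Indeed, the normalizing shift depends only on (writhe) + (number of components) $-\,n$, which is the same for $c^{kn}$ and $c^{kn+1}$. Identifications with spaces of polynomials are understood after one common overall shift.

We use four standard facts.

* **(S1)** Conjugation and positive destabilization preserve $\mathrm{HHH}(\beta)$ with no shift [HM, §2.3]. In particular, they preserve evenness.
* **(S2)** The variables at two points of the same component of a closed braid act equally on $\mathrm{HHH}$ [GH, §1.2].
* **(S3)** $T_i\otimes T_i\simeq\big[B_i\xrightarrow{x_i-x_i'}B_i\xrightarrow{\,b\,}\underline R\,\big]$; see [Kh].
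* **(S4)** For a knot, $\mathrm{HHH}=\overline{\mathrm{HHH}}\otimes\mathbb C[\sum x_i]\otimes\Lambda[\omega]$. Thus $\overline{\mathrm{HHH}}=\mathrm{HHH}/(\mathbf x,\omega)$, by (S2).

Put $c_j=\sigma_j\sigma_{j+1}\cdots\sigma_{j+n-1}$ and $X_m=c_m\cdots c_2c_1$. Thus $X_m$ is the positive braid in which a block of $m$ strands crosses a block of $n$ strands. Throughout, a product of zero generators is the identity.

**Theorem HM** [HM, Corollary 1.7]. *Let $L=m+n$ and $0\le \ell,\ell'\le\min(m,n)$. The following braid on $L+1$ strands is even:*
$$(\sigma_{L-\ell+1}\cdots\sigma_{L-1}\sigma_L)\;X_m\;(\sigma_L\sigma_{L-1}\cdots\sigma_{L-\ell'+1}).$$

In the notation of [HM], the outer factors are the shuffle braids of two binary words that each contain a single $1$, followed by $\ell$ and $\ell'$ zeros respectively. The corollary expresses the Poincaré series in $q,t^{\pm1},a$, all of which have even homological degree.

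**Theorem GH** [GH, Theorem 1.5, Corollary 1.6, Lemma 7.5]. *The splitting map $\Psi$, a composite of crossing changes, identifies $\mathrm{HY}(T(n,kn))$ with the submodule $\mathcal J^k$ of the unlink homology $P\otimes\Lambda$. Setting $\mathbf y=0$ induces an isomorphism of $R\otimes\Lambda$-modules*
$$\mathcal J^k/(\mathbf y)\cong\mathrm{HHH}(T(n,kn)).$$
*Moreover, $\mathcal J=P\cdot A$.*

## 3. Adding one crossing

**Lemma 4.** *Suppose that $\beta\sigma_i^{-1}$, $\beta$, $\beta\sigma_i$ and $\beta\sigma_i^2$ are even. Suppose also that the two strands at the last crossing of $\beta\sigma_i$ belong to the same component of its closure. Then $\pi_i:\mathrm{HHH}(\beta)\to\mathrm{HHH}(\beta\sigma_i)$ is surjective with kernel $(x_i-x_{i+1})\mathrm{HHH}(\beta)$.*

*Proof.* Write $B=B_i$ and $T=T_i$. Let $H^j(X)$ be the part of $\mathrm{HHH}(T_\beta\otimes X)$ in homological degree $j$. The source and target of $\pi_i$ vanish in odd degrees, so fix an even $j$. Since $T$ is the cone of $b$, we have an exact sequence
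$$H^j(B)\xrightarrow{\ b\ }H^j(R)\xrightarrow{\ \pi_i\ }H^j(T)\xrightarrow{\ f\ }H^j(B[1]),\tag{1}$$
where $f:T\to B[1]$ is the projection.

*The kernel.* The cone of $b^*$ is $T^{-1}[1]$, which gives an exact sequence
$$H^j(R)\xrightarrow{\ b^*}H^j(B)\longrightarrow H^{j+1}(T^{-1})=0 .$$
So $b^*$ is onto, and (1) yields
$$\ker\pi_i=\operatorname{im}b=\operatorname{im}bb^*=(x_i-x_{i+1})H^j(R).$$

*The image.* Let $g:B[1]\to T$ be the chain map given by $x_i-x_i':B\to B$. By (S3) its cone is homotopy equivalent to $T\otimes T$, which gives an exact sequence
$$0=H^{j-1}(T\otimes T)\longrightarrow H^j(B[1])\xrightarrow{\ g\ }H^j(T).$$
So $g$ is injective on $H^j$. The composite $gf:T\to T$ is multiplication by $x_i-x_i'$, since this element acts by zero on the term $R$. Here $x_i$ and $x_i'$ are the variables at two ends of the last crossing, and these lie on one component. By (S2), $gf=0$ on $H^j(T)$. Hence $f=0$ in (1), and $\pi_i$ is onto. ∎

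## 4. Proof of Theorem 1

**Lemma 5.** *For $k\ge1$, $1\le i\le n-1$ and $e\in\{-1,0,1,2\}$, the braid $c^{kn}\sigma_1\cdots\sigma_{i-1}\sigma_i^{\,e}$ is even.*

*Proof.* We destabilize the braids of Theorem HM. (A related presentation of their closures appears in [CGHM].) The braid relations give
$$(\sigma_p\sigma_{p+1}\cdots\sigma_r)\,\sigma_j=\sigma_{j+1}\,(\sigma_p\sigma_{p+1}\cdots\sigma_r)\qquad(p\le j<r).\tag{2}$$

*Step 1.* We claim that for $1\le p\le s\le n$ and $m\ge n-p+1$, the $n$-strand braid
$$c^m\,(\sigma_p\sigma_{p+1}\cdots\sigma_{n-1})\,(\sigma_{n-1}\sigma_{n-2}\cdots\sigma_s)\tag{3}$$
is even.

Take $\ell=n-p+1$ and $\ell'=n-s$ in Theorem HM, and conjugate the first factor to the end. We obtain the even braid $X_m\gamma$, where the $(n+1)$-strand braid
$$\gamma=(\sigma_n\cdots\sigma_{s+1})(\sigma_p\cdots\sigma_n)\overset{(2)}{=}(\sigma_p\cdots\sigma_n)(\sigma_{n-1}\cdots\sigma_s)$$
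is placed on the last $n+1$ strands.

The leftmost generator $\sigma_1$ occurs in $X_m\gamma$ only once, in $c_1$. Remove it by destabilization. By (2), the rest of $X_m$ is
$$c_m\cdots c_2\,(\sigma_2\cdots\sigma_n)=(\sigma_{m+1}\cdots\sigma_{m+n-1})\,c_m\cdots c_2 .$$
Conjugate the bracket on the right-hand side to the end of the braid, and renumber the strands. The result is $X_{m-1}\cdot\gamma c$, with $\gamma c$ on the last $n+1$ strands.

After $m$ such steps we reach $\gamma c^m$. In the second expression for $\gamma$, the generator $\sigma_n$ occurs once. Removing it and conjugating gives (3). The claim follows from (S1).

*Step 2: $e=0,1,2$.* Let $\tau(\beta)=c^{-1}\beta c$. Then $\tau^n=\mathrm{id}$, and (2) gives $\tau(\sigma_j)=\sigma_{j-1}$ for $j\ge2$. In (3), take $m=kn$ and $p=n-i$, and apply $\tau^{p-1}$.

With $s=n$, this shows that $c^{kn}\sigma_1\cdots\sigma_i$ is even for $0\le i\le n-1$, which covers $e=0$ and $e=1$. With $s=n-1$ and $i\ge1$, it gives $e=2$.

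*Step 3: $e=-1$.* In (3), take $m=kn-1$, $p=2$ and $s=n-i+1$. Since $\sigma_2\cdots\sigma_{n-1}=\sigma_1^{-1}c$, the braid is
$$c^{kn}\,\tau(\sigma_1^{-1})\,\sigma_{n-1}\cdots\sigma_{n-i+1}.$$
Apply $\tau^{n-i}$ and use $\tau^{n-i+1}(\sigma_1)=\tau^{1-i}(\sigma_1)=\sigma_i$. We find that $c^{kn}\sigma_i^{-1}\sigma_{i-1}\cdots\sigma_1$ is even.

This is conjugate to the required braid, by the usual argument for Coxeter elements. Explicitly, put $w_j=\sigma_1\cdots\sigma_j$ and $w=w_{i-1}\cdots w_2w_1$. Commuting distant generators gives
$$(\sigma_1\cdots\sigma_{i-1}\sigma_i^{-1})\,w=w\,(\sigma_i^{-1}\sigma_{i-1}\cdots\sigma_1).\qquad∎$$

*Proof of Theorem 1.* Let $\beta=c^{kn}\sigma_1\cdots\sigma_{i-1}$. Since $c^{kn}$ is a pure braid, the strands $1,\dots,i+1$ form one component of the closure of $\beta\sigma_i$. By Lemmas 4 and 5, $\pi_i$ is the quotient by $x_i-x_{i+1}$. These maps are $R$-linear, so their composite $\pi$ is the quotient by all the differences $x_i-x_{i+1}$. ∎

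## 5. Proof of Theorem 2

**(a)** By Theorem GH, the first two spaces are both $\mathcal J/\mathfrak m\mathcal J$. We identify this quotient by the standard averaging argument, also used in [GM]. Let $\operatorname{Sym}$ and $\operatorname{Alt}$ be the symmetrizing and antisymmetrizing projectors. Consider the natural maps
$$\mathcal J/\mathfrak m\mathcal J\longleftarrow A\longrightarrow(\mathrm{DR}_n\otimes\Lambda)^{\rm sgn}.\tag{4}$$
The left map is onto because $\mathcal J=PA$. The right map is onto because taking an isotypic component is exact. Both kill $\mathfrak m^{S_n}A$, and we check that this is the whole kernel of each.

* An element of the left kernel is $f=\sum h_jg_j$ with $h_j\in\mathfrak m$ and $g_j\in A$. Then $f=\operatorname{Alt}f=\sum\operatorname{Sym}(h_j)\,g_j$.
* An element of the right kernel is $f=\sum h_jg_j$ with $h_j\in\mathfrak m^{S_n}$ and $g_j\in P\otimes\Lambda$. Then $f=\operatorname{Alt}f=\sum h_j\operatorname{Alt}(g_j)$.

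So the two outer spaces in (4) are isomorphic, compatibly with multiplication by $\omega$. The $S_n$-equivariant decomposition $\Lambda\cong\Lambda/(\omega)\otimes\Lambda[\omega]$ now gives (a). It also gives $\mathcal J/(\mathbf x,\mathbf y,\omega)\cong\mathrm{DR}_n^{\rm hook}$.

**(b)** By Theorem 1, $\pi$ is a surjective module map whose kernel lies in $(\mathbf x)\mathrm{HHH}(T(n,kn))$. It therefore becomes an isomorphism modulo $(\mathbf x,\omega)$. Theorem GH identifies the source of this isomorphism, and (S4) identifies its target. This gives $\pi'$.

It remains to treat $\pi_y$. The complex computing $\mathrm{HY}(\beta)$ is $\mathrm{HH}(T_\beta)$ with one variable $y_C$ adjoined for each component $C$. Its differential is deformed at each crossing by a multiple of $y_C-y_{C'}$, where $C$ and $C'$ are the components meeting there [GH, §1.2]. Setting all these variables equal to a single $y$ removes the deformation. In particular, $\mathrm{HY}=\mathrm{HHH}[y]$ for a knot. The $y$-ified cobordism map is
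$$\pi_y:\ \mathrm{HY}(c^{kn})\xrightarrow{\ y_j\mapsto y\ }\mathrm{HHH}(c^{kn})[y]\xrightarrow{\ \pi\ }\mathrm{HHH}(c^{kn+1})[y]=\mathrm{HY}(c^{kn+1}).$$
Section 6 checks that this agrees with the chain-level description in [GM].

Modulo $\mathbf y$, the map $\pi_y$ is $\pi$, by Theorem GH. So it induces $\pi'$, and it is onto modulo $y$. Since $y$ has homological degree $2$ and homological degrees are bounded below, $\pi_y$ is onto by the graded Nakayama lemma. ∎

This completes the proof of the main theorem.

## 6. The operators

Theorem 3 now reduces to naturality. As in [GM], we compare the knot with the unlink through $\pi_y$ and $\Psi$. We first recall the definitions and properties of the operators, from [GHM] for (O1)–(O3) and from [BGHW, §3] for (O4).

Let
$$K_i=\big[\,\underline{R\kappa_0}\xrightarrow{x_i-x_{i+1}}R\kappa_1\big]$$
be the Koszul complex. It is assigned the permutation $s_i$ and has the backward map $\eta:\kappa_1\mapsto\kappa_0$. The backward map of $T_i$ is $b^*$.

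* **(O1)** A tensor product $X$ of Rouquier and Koszul complexes carries bimodule endomorphisms $\xi_j$ and $u_r$, of homological degrees $-1$ and $-2$. Chain maps commuting with them are closed under tensor product. The map $\xi_j$ is the signed sum of the backward maps along the $j$th strand. If the total permutation is trivial, then $\mathrm{HY}(X)$ is the homology of $\mathrm{HH}(X)[\mathbf y]$ with differential $d+\sum y_j\xi_j$, and
$$\mathcal F_r=\sum_j x_j^r\partial_{y_j}+\frac{u_{r+1}}{r+1}.$$
* **(O2)** The maps on $\mathrm{HY}$ induced by rebracketing, braid relations and crossing changes commute with $\mathcal F_r$.
* **(O3)** $\mathcal F_1$ is the raising operator of a locally finite $\mathfrak{sl}_2$-action, whose weight is half the normalized quantum degree. Its Weyl element, corrected by a degree-dependent sign, is an involution $\Phi$ with $\Phi x_j=y_j\Phi$. Following [GM], put $\mathcal E_r=\Phi\mathcal F_r\Phi$.
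* **(O4)** $d_N$ is a natural operator on the Hochschild cohomology of Soergel bimodules. It equals $D_N$ on $\mathrm{HH}(R)$.

For the knot, the tautological operators are defined using the complex
$$Y=T_{c^{kn}}\otimes T_1\otimes\cdots\otimes T_{n-1}\otimes K_{n-1}\otimes\cdots\otimes K_1,$$
whose permutation is trivial (see [GM, §2.1]). After $y$-ification, the backward maps of the $K_i$ form a Koszul resolution of $\mathbb C[y]$ over $\mathbb C[\mathbf y]$. So $\mathrm{HY}(Y)$ is identified with $\mathrm{HHH}(c^{kn+1})[y]$ by the map
$$\rho:\quad \kappa_0\mapsto1,\qquad\kappa_1\mapsto0,\qquad y_j\mapsto y .$$

*Proof of Theorem 3.* The $y$-ified cobordism of [GM] is built from the bimodule maps
$$R\to T_i\otimes K_i,\qquad 1\mapsto z_i=1\otimes\kappa_0-b^*(1)\otimes\kappa_1 .$$
The element $z_i$ is a cycle because $bb^*=x_i-x_{i+1}$. The nonzero $\xi_j$ on $T_i\otimes K_i$ are $\pm(b^*\otimes1-1\otimes\eta)$, and they kill $z_i$ by the Koszul sign rule. The $u_r$ kill $z_i$ because $T_i\otimes K_i$ is zero in degree $-2$. Hence these maps commute with all $\xi_j$ and $u_r$.

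Insert $z_1$ after $T_{c^{kn}}$, then $z_2$ between $T_1$ and $K_1$, and so on. By (O1), the resulting map $T_{c^{kn}}\to Y$ commutes with $\mathcal F_r$ on $\mathrm{HY}$. Since $\rho$ sends $z_i$ to $1\in T_i$, its composite with $\rho$ is $\pi_y$. Thus $\pi_y$ commutes with $\mathcal F_r$. So does $\Psi$, by (O2).

A weight-preserving map of locally finite $\mathfrak{sl}_2$-modules that commutes with the raising operator is equivariant. Hence $\pi_y$ and $\Psi$ commute with $\Phi$ and $\mathcal E_r$. They commute with $d_N$ by (O4).

On the unlink, $u_r=0$ for degree reasons. There $\mathcal F_r=F_r$, so $\mathcal E_r=E_r$ by (O3), and $d_N=D_N$. The injection $\Psi$ gives the same formulas on $\mathcal J^k$. These operators are $S_n$-invariant derivations, odd in the case of $D_N$, and they preserve the ideal $(\mathbf x,\mathbf y,\omega)$. They therefore descend through the surjection $\pi_y$ to reduced homology. They also commute with both maps in (4) modulo $\omega$. This proves the formulas.

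Finally, let $k=1$. Each $x_j$ is a root of $\prod_i(z-x_i)$, so $x_j^n=0$ in $\mathrm{DR}_n$. Thus $F_r=0$ for $r\ge n$. For $1\le r\le n-1$, take the Vandermonde determinant $\Delta(\mathbf x)$ and replace its column $(x_j^r)_j$ by $(y_j)_j$. The operator $F_r$ sends this antisymmetric polynomial to $\Delta(\mathbf x)$, which is nonzero already in the ordinary coinvariant algebra. Exchanging $\mathbf x$ and $\mathbf y$ gives the same conclusions for $E_r$. ∎
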